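\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Rep{\operatorname{Rep}}
\newcommand\dl{\operatorname{dl}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\id{\operatorname{id}}
\newcommand\co{\operatorname{co}}
\newcommand\F{\mathbb F}
\newcommand\Z{\mathcal Z}

\begin{document}

\title[Derived length and tensor equivalences]{Derived length and tensor equivalences of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the tensor category of representations of a finite
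group determines the centralizers and the commutators of its normal
subgroups. In particular, isocategorical solvable groups have the
same derived length. The Drinfeld center determines the derived
length up to an error of one, and this error occurs for every length
$d\geq 2$. We also construct $p$-groups with the same character
table and power maps in which an abelian normal subgroup corresponds
to one of derived length three.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

The normal subgroups of a finite group $G$ can be read from its
character table, but their commutators cannot. Brauer asked whether
the table decides if a given normal subgroup is abelian
\cite[Problem 10]{brauer}. It does not, even for the derived
subgroup: Mattarei found groups with the same table and derived
lengths $2$ and $3$ \cite{mat1, mat2}, and later $d$ and $d+1$ for
every $d \geq 2$ \cite{mat3}. Whether the difference can exceed one
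is unknown \cite{cgs}. By contrast, the integral group ring
determines the derived length \cite{obayashi}.

The tensor category $\Rep G$, without its symmetry, lies strictly
between the table and the group. Two groups are called
\emph{isocategorical} if their categories of representations are
tensor equivalent, and such groups need not be isomorphic
\cite{davydov, eg, ik}. The classification in \cite{eg} shows that
they have isomorphic quotients by abelian normal subgroups. This
bounds the difference of their derived lengths by one, which is
exactly the difference in Mattarei's examples.

We settle the questions of Brauer and Mattarei for $\Rep G$, and
compare the answer with those for two weaker invariants. The results
are the following.

\smallbreak \emph{(a) A tensor equivalence $\Rep G \simeq \Rep H$
preserves centralizers and commutators of normal subgroups. Hence
corresponding normal subgroups have the same derived length.}

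This is Theorem \ref{main}. It is deduced from a statement about
arbitrary finite dimensional Hopf algebras, which also gives a twist
invariant extension of the derived length to them.

\smallbreak \emph{(b) If two solvable groups have braided equivalent
Drinfeld centers, then their derived lengths differ by at most one.
The pair $(d,d+1)$ occurs for every $d \geq 2$.}

The bound is immediate from \cite{naidu}. The examples are in
Theorem \ref{center}.

\smallbreak \emph{(c) For every prime $p \geq 5$ there are
$p$-groups with the same character table and power maps, in which an
abelian normal subgroup corresponds to a normal subgroup of derived
length $3$.}

This is Theorem \ref{table}. So the derived lengths of corresponding
\emph{normal subgroups} can differ by more than one. We know of no
earlier example of this. We do not settle the corresponding problem
for the groups themselves, recorded in \cite{cgs}; see Remark
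\ref{open}.

\smallbreak The proof of (a) uses the adjoint algebra in the
Drinfeld center. Its categorical nature is known \cite{shimizu}, and
so is the correspondence between its \'etale subalgebras and fusion
subcategories \cite{dmno}. We give a short direct proof of the form
of this correspondence that we need. We have not seen its
consequences for commutators stated before.

\smallbreak Section \ref{prelim} collects the facts that we use.
Results (a), (b) and (c) are proved in Sections \ref{tensor},
\ref{centers} and \ref{tables}, respectively.

\smallbreak All groups are finite, and $\dl G$ is the derived length
of $G$, with $\dl G=\infty$ if $G$ is not solvable. Hopf algebras
and their modules are finite dimensional over an algebraically
closed field $k$ of characteristic zero. We write
$\Delta(a)=a_1\otimes a_2$ for comultiplications and
$x \mapsto x_{-1}\otimes x_0$ for left coactions.

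\section{Preliminaries}\label{prelim}

A general reference for the first two subsections is \cite{egno}.

\subsection{Quotients and coinvariants}\label{quotients}
Let $A$ be a Hopf algebra and let $\pi: A \to B$ be a quotient Hopf
algebra. Then $\Rep B$ is a full subcategory of $\Rep A$ which
contains the unit object and is closed under direct sums,
subquotients and tensor products. Every such subcategory comes from
a unique quotient. A tensor equivalence
$\Phi:\Rep A \to \Rep \widetilde A$ therefore induces an order
preserving bijection $\pi \mapsto \widetilde\pi$ between the
quotients of $A$ and those of $\widetilde A$.

The space of coinvariants of $\pi$ is
$$A^{\co\pi}=\{a \in A : a_1\otimes \pi(a_2)=a\otimes 1\}.$$
It satisfies $\Delta(A^{\co\pi})\subseteq A\otimes A^{\co\pi}$, and
it is stable under the adjoint action
$h\triangleright a=h_1aS(h_2)$.

If $A=kG$, then the quotients are the maps $\pi:kG\to k(G/N)$ with
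$N\trianglelefteq G$, and $A^{\co\pi}=kN$. So a tensor equivalence
$\Rep G\to\Rep H$ induces an isomorphism $N\mapsto\widetilde N$
between the lattices of normal subgroups. It is characterized by the
fact that $\Rep(G/N)$ is carried onto $\Rep(H/\widetilde N)$.

\subsection{The Drinfeld center}
An object of the center $\Z(\Rep A)$ is a module $X$ together with a
half-braiding $c_{X,V}:X\otimes V\to V\otimes X$, $V\in\Rep A$.
These objects are the left Yetter--Drinfeld modules over $A$. That
is, $X$ is also a left comodule, and
$$(hx)_{-1}\otimes(hx)_0=h_1x_{-1}S(h_3)\otimes h_2x_0, \qquad
c_{X,V}(x\otimes v)=x_{-1}v\otimes x_0.$$
With the adjoint action and the coaction $\Delta$, the algebra $A$
is a Yetter--Drinfeld module, and each $A^{\co\pi}$ is a subobject.

Two fusion categories have braided equivalent centers if and only if
they are Morita equivalent \cite{eno}. The description of Morita
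equivalences between pointed categories then gives the following.

\begin{proposition}\cite{naidu}.\label{morita}
\begin{enumerate}
\item If $\Z(\Rep G)$ and $\Z(\Rep H)$ are braided equivalent, then
there are abelian normal subgroups $U\trianglelefteq G$ and
$W\trianglelefteq H$ with $G/U\cong H/W$.
\item If a group $Q$ acts on an abelian group $U$, then
$\Z(\Rep(U\rtimes Q))$ and $\Z(\Rep(\widehat U\rtimes Q))$ are
braided equivalent. \qed
\end{enumerate}
\end{proposition}

\subsection{The orbit method}\label{orbit}
Let $L$ be a finite Lie algebra over $\F_p$, nilpotent of class less
than $p$. The Campbell--Hausdorff formula makes the set $L$ into a
group $\exp L$, in which the $n$th power of $v$ is $nv$. Ideals of
$L$ are the same as normal subgroups of $\exp L$. Centralizers of
elements and derived series of ideals are also the same in the two
structures \cite{khukhro}.

Fix a nontrivial character $\psi$ of $\F_p$. The irreducible
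characters of $\exp L$ are the functions
\begin{equation}\label{kirillov}
\chi_\Omega(v)=|\Omega|^{-1/2}\sum_{\lambda\in\Omega}\psi(\lambda(v)),
\end{equation}
where $\Omega$ runs over the coadjoint orbits in $L^*$; see
\cite{bs}.

\begin{lemma}\label{same}
Let $L^0$ and $L^1$ be Lie algebras of class less than $p$ on the
same finite $\F_p$-vector space. Suppose that $\exp L^0$ and
$\exp L^1$ have the same conjugacy classes as subsets of this space.
Then they have the same irreducible characters and the same power
maps.
\end{lemma}

\begin{proof}
The Fourier transform maps the space of class functions onto the
space of functions that are constant on coadjoint orbits. Hence the
two groups have the same coadjoint orbits, and \eqref{kirillov}
applies. The power maps are $v\mapsto nv$ in both groups.
\end{proof}

\section{Commutators under tensor equivalences}\label{tensor}

Let $\pi:A\to B$ be a quotient Hopf algebra. We describe
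$A^{\co\pi}$ by a universal property that involves only the
inclusion $\Rep B\subseteq\Rep A$.

\begin{definition}\label{pair}
A \emph{$\pi$-trivial pair} $(X,f)$ consists of an object $X$ of
$\Z(\Rep A)$ and a morphism $f:X\to k$ in $\Rep A$, such that
\begin{equation}\label{trivial}
(\id_V\otimes f)\,c_{X,V}=f\otimes\id_V \qquad
\text{for all } V\in\Rep B.
\end{equation}
A morphism $(X,f)\to(Y,g)$ is a morphism $\varphi:X\to Y$ in
$\Z(\Rep A)$ with $g\varphi=f$.
\end{definition}

\begin{lemma}\label{terminal}
The pair $(A^{\co\pi},\epsilon)$ is a terminal object in the
category of $\pi$-trivial pairs.
\end{lemma}

\begin{proof}
Let $X$ be a Yetter--Drinfeld module and let $f:X\to k$ be
$A$-linear. Define $\varphi:X\to A$ by $\varphi(x)=x_{-1}f(x_0)$.
Then $\epsilon\varphi=f$, and
\begin{align*}
\varphi(hx)&=h_1x_{-1}S(h_3)f(h_2x_0)=h\triangleright\varphi(x),\\
\Delta\varphi(x)&=x_{-2}\otimes x_{-1}f(x_0)=x_{-1}\otimes\varphi(x_0).
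\end{align*}
So $\varphi$ is a morphism of Yetter--Drinfeld modules. It is the
only one with $\epsilon\varphi=f$, since any colinear map
$\varphi':X\to A$ satisfies
$$\varphi'(x)=(\id\otimes\epsilon)\Delta\varphi'(x)
=x_{-1}\,\epsilon\varphi'(x_0).$$

The left hand side of \eqref{trivial} sends $x\otimes v$ to
$\varphi(x)v$. Since the regular $B$-module is faithful,
\eqref{trivial} is equivalent to
\begin{equation}\label{scalar}
\pi\varphi(x)=f(x)1 \qquad\text{for all } x\in X.
\end{equation}
If \eqref{scalar} holds, then
$$(\id\otimes\pi)\Delta\varphi(x)=x_{-1}\otimes f(x_0)1=\varphi(x)\otimes1,$$
so that $\varphi(X)\subseteq A^{\co\pi}$. Finally,
$\pi(a)=\epsilon(a)1$ for every $a\in A^{\co\pi}$. Thus
\eqref{scalar} holds for the pair $(A^{\co\pi},\epsilon)$, for which
$\varphi$ is the inclusion.
\end{proof}

\begin{proposition}\label{adjoint}
Let $\Phi:\Rep A\to\Rep\widetilde A$ be a tensor equivalence. Then
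$\Phi(A^{\co\pi})\cong\widetilde A^{\,\co\widetilde\pi}$ for every
quotient $\pi$ of $A$, where both spaces of coinvariants carry the
adjoint action.
\end{proposition}

\begin{proof}
The functor $\Phi$ induces an equivalence of centers that commutes
with the forgetful functors. By the definition of $\widetilde\pi$,
it induces an equivalence from the category of $\pi$-trivial pairs
to that of $\widetilde\pi$-trivial pairs. An equivalence preserves
terminal objects, so Lemma \ref{terminal} applies.
\end{proof}

\begin{theorem}\label{main}
Let $\Phi:\Rep G\to\Rep H$ be a tensor equivalence, and let $M$ and
$N$ be normal subgroups of $G$. Then
$$\widetilde{C_G(N)}=C_H(\widetilde N), \qquad
\widetilde{[M,N]}=[\widetilde M,\widetilde N].$$
\end{theorem}

\begin{proof}
By Proposition \ref{adjoint}, $\Phi$ carries the conjugation module
$kN$ to the conjugation module $k\widetilde N$. Now $M$ centralizes
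$N$ exactly when $kN$ belongs to $\Rep(G/M)$. Therefore
\begin{equation}\label{commute}
[M,N]=1 \iff [\widetilde M,\widetilde N]=1.
\end{equation}
Since $C_G(N)$ is the largest normal subgroup that centralizes $N$,
this gives the first formula.

Let $R\trianglelefteq G$. Then $\Phi$ restricts to a tensor
equivalence $\Rep(G/R)\to\Rep(H/\widetilde R)$. Under it $MR/R$
corresponds to $\widetilde M\widetilde R/\widetilde R$, and likewise
for $N$. Applying \eqref{commute} to this equivalence, we get
$$[M,N]\subseteq R \iff [\widetilde M,\widetilde N]\subseteq\widetilde R.$$
This holds for every $R$, and $R\mapsto\widetilde R$ is a lattice
isomorphism. The second formula follows.
\end{proof}

\begin{corollary}\label{length}
The subgroups $N$ and $\widetilde N$ have the same derived length.
If one of them is nilpotent, then so is the other, and they have the
same class. In particular, isocategorical groups have the same
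derived length.
\end{corollary}

\begin{proof}
The terms of the derived and lower central series of $N$ are normal
in $G$. By Theorem \ref{main} and induction, they correspond to the
terms of the same series of $\widetilde N$.
\end{proof}

Proposition \ref{adjoint} also applies to twists that are not
cocommutative. Call a quotient $\pi:A\to B$ \emph{ad-trivial} if the
adjoint module $A^{\co\pi}$ belongs to $\Rep B$. Let $\dl A$ be the
least $n$ for which there is a chain of ad-trivial quotients
$$A=A_0\to A_1\to\dots\to A_n=k,$$
and put $\dl A=\infty$ if there is no such chain.

\begin{corollary}\label{hopf}
The number $\dl A$ depends only on the tensor category $\Rep A$. For
every group $G$ and every Drinfeld twist $J\in kG\otimes kG$, we
have $\dl (kG)^J=\dl G$.
\end{corollary}

\begin{proof}
A tensor equivalence carries a chain of quotients to a chain of
quotients, and restricts to an equivalence on each $\Rep A_i$. By
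Proposition \ref{adjoint} it preserves ad-triviality at every step.
The map $kG\to k(G/N)$ is ad-trivial exactly when $N$ is abelian, so
$\dl kG=\dl G$. Lastly, $\Rep (kG)^J$ is tensor equivalent to
$\Rep G$.
\end{proof}

\begin{example}
Let $p$ and $q$ be primes with $q\mid p-1$. Galindo and Natale
\cite{gn} twisted the metabelian group
$(\mathbb Z_p\rtimes\mathbb Z_q)^2$ into a Hopf algebra $A$ with no
proper nontrivial normal Hopf subalgebra. By Corollary \ref{hopf},
one still has $\dl A=2$.
\end{example}

\section{Groups with equivalent Drinfeld centers}\label{centers}

Definition \ref{pair} uses the forgetful functor
$\Z(\Rep G)\to\Rep G$. We now show that the center alone does not
determine the derived length.

Fix $d\geq2$. Let $\Sigma$ be a group of derived length $d-1$, and
let $T=\Sigma^{(d-2)}$, so that $T\neq1$. Choose a prime $p$ not
dividing $|\Sigma|$ and a simple $\F_p\Sigma$-module $D$ on which
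$T$ acts nontrivially. Since $T$ is normal, it fixes no nonzero
vector of $D$ or of $D^*$. Hence $[D,T]=D$ and $[D^*,T]=D^*$.

Let $Q=D\rtimes\Sigma$ act on $U=\F_p\oplus D$ by
$$x\cdot(c,w)=(c,w+cx), \qquad s\cdot(c,w)=(c,sw), \qquad
x\in D,\ s\in\Sigma.$$
Put $G=U\rtimes Q$ and $H=\widehat U\rtimes Q$.

\begin{lemma}\label{lengths}
We have $\dl G=d$ and $\dl H=d+1$.
\end{lemma}

\begin{proof}
The two copies of $D$ in $G$ generate an abelian normal subgroup
with quotient $\F_p\times\Sigma$. So $\dl G\leq d$. Since $[D,T]=D$,
we have $Q^{(i)}=D\rtimes\Sigma^{(i)}$ for $i\leq d-1$. Thus
$Q^{(d-1)}=D\neq1$, and $\dl G=d$.

Identify $\widehat U$ with $\F_p\oplus D^*$. Then
$x\cdot(c,\lambda)=(c-\lambda(x),\lambda)$ for $x\in D$. The
$p$-group $P=\widehat U\rtimes D$ has class two, with $[P,P]=\F_p$
and $P/[P,P]\cong D^*\oplus D$. Therefore $[P,T][P,P]=P$. As $[P,P]$
lies in the Frattini subgroup, $[P,T]=P$. It follows that
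$H^{(i)}=P\rtimes\Sigma^{(i)}$ for $i\leq d-1$. So $H^{(d-1)}=P$,
and $\dl H=d+1$.
\end{proof}

\begin{theorem}\label{center}
The derived lengths of two solvable groups with braided equivalent
Drinfeld centers differ by at most one. For every $d\geq2$ there are
two such groups with derived lengths $d$ and $d+1$.
\end{theorem}

\begin{proof}
By Proposition \ref{morita} (1), the two groups have a common
quotient by abelian normal subgroups. If this quotient has derived
length $e$, then both derived lengths lie in $\{e,e+1\}$. The second
statement follows from Proposition \ref{morita} (2) and Lemma
\ref{lengths}.
\end{proof}

\begin{example}
Take $\Sigma=\mathbb Z_2$ and $p=3$. Then $G$ and $H$ have order
$54$, and only $G$ is metabelian.
\end{example}

\section{Groups with the same character table}\label{tables}

Let $p\geq5$ be a prime. Put $E=\F_{p^3}$ and $K=\F_{p^6}$. Write
$\Tr$ for the trace from $K$ to $\F_p$, and $m\mapsto\overline m$
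for the nontrivial automorphism of $K$ over $E$. Choose
$\theta\in K$ whose square is a nonsquare of $\F_p$. Then
$\overline\theta=-\theta$. Define
$$\beta(m)=\theta\overline m, \qquad
\omega(m,n)=\Tr(\beta(m)n), \qquad m,n\in K.$$
The map $\beta$ is $E$-linear and the form $\omega$ is alternating.
Choose an $\F_p$-basis $1,s,s^2$ of $E$, and let $u:E\to K$ be the
$\F_p$-linear map with
$$u(1)=0,\qquad u(s)=1,\qquad u(s^2)=\theta.$$

\subsection{Two Lie algebras}
Consider the graded $\F_p$-vector spaces
\begin{align*}
D&=D_1\oplus D_2\oplus D_3=K\oplus K\oplus E,\\
M&=M_1\oplus M_2\oplus M_3\oplus M_4=E\oplus K\oplus K\oplus\F_p.
\end{align*}
Put $M_i=0$ for $i>4$ and $M_{\geq j}=\bigoplus_{i\geq j}M_i$. For
$a\in D_i$ and $m\in M_j$, define $a\cdot m\in M_{i+j}$ to be the
product $am$ if $i+j\leq3$, and to be $\Tr(am)$ if $i+j=4$. These
operators commute, so $M$ is a module over the abelian Lie algebra
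$D$.

Define an alternating graded bracket on $M$ by
\begin{equation}\label{bracket}
\begin{aligned}
{[x,y]}&=u(x)y-u(y)x\in M_2, & [x,w]&=\Tr(u(x)w)\in M_4,\\
[x,m]&=u(x)m-\beta(m)x\in M_3, & [m,n]&=\omega(m,n)\in M_4,
\end{aligned}
\end{equation}
for $x,y\in M_1$, $m,n\in M_2$ and $w\in M_3$.

\begin{lemma}\label{lie}
With the bracket \eqref{bracket}, $M$ is a Lie algebra of derived
length $3$, and $D$ acts on it by derivations.
\end{lemma}

\begin{proof}
All identities need only be checked in total degree at most $4$. For
$x,y,z\in M_1$, the $E$-linearity of $\beta$ gives
$$[x,[y,z]]=u(x)u(y)z-u(x)u(z)y-\beta(u(y))zx+\beta(u(z))yx.$$
The sum of this expression over the cyclic permutations of $x,y,z$
is zero. For $x,y\in M_1$ and $m\in M_2$,
\begin{align*}
[x,[y,m]]-[y,[x,m]]&=-\Tr\bigl(\beta(m)(u(x)y-u(y)x)\bigr)\\
&=-\omega(m,[x,y])=[[x,y],m].
\end{align*}
This proves the Jacobi identity.

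Let $a\in D_1$. Since $\beta(ax)y=\beta(ay)x$, we have
\begin{align*}
[a\cdot x,y]+[x,a\cdot y]&=-u(y)ax+u(x)ay=a\cdot[x,y],\\
[a\cdot x,m]+[x,a\cdot m]&=-\Tr(\beta(m)ax)+\Tr(u(x)am)=a\cdot[x,m].
\end{align*}
For $a\in D_2$,
$$[a\cdot x,y]+[x,a\cdot y]=\Tr\bigl(-u(y)ax+u(x)ay\bigr)=a\cdot[x,y].$$
So $D$ acts by derivations.

Finally, $[s,1]=1$ and $[s^2,1]=\theta$ in $M_2$. The bracket of
these two commutators is
$\omega(1,\theta)=\Tr(\theta^2)=6\theta^2\neq0$. Hence the second
derived algebra of $M$ is $M_4$, and the third is zero.
\end{proof}

Let $L^0$ and $L^1$ be the semidirect products $D\ltimes M$, where
$M$ has the zero bracket in $L^0$ and the bracket \eqref{bracket} in
$L^1$. They have the same underlying space, of dimension $31$. Both
are graded in degrees $1,\dots,4$, so both have class less than $p$.

\subsection{Conjugacy classes}
Let $v=a+m$ be nonzero, with $a=\sum a_i\in D$ and
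$m=\sum m_i\in M$. Let $j$ be the least degree in which $v$ has a
nonzero component. Define
$$I(v)=\begin{cases}
M_{\geq j+1}, & \text{if } m_j\neq0,\\
a_j\cdot M_1+M_{\geq j+2}, & \text{if } m_j=0.
\end{cases}$$
This subspace does not depend on the bracket of $M$.

\begin{lemma}\label{classes}
Let $L$ be $L^0$ or $L^1$. The conjugacy class of $v$ in $\exp L$ is
$v+I(v)$.
\end{lemma}

\begin{proof}
We first show that $[v,L]=I(v)$. Since $D$ is abelian,
$[v,L]\subseteq M_{\geq j+1}$.

Suppose that $m_j\neq0$, and let $1\leq i\leq 4-j$. Then
$D_i\cdot m_j=M_{i+j}$. So $[v,D_i]$ is contained in $M_{\geq i+j}$
and maps onto $M_{\geq i+j}/M_{\geq i+j+1}$. By downward induction
on $i$, the subspace $[v,L]$ contains $M_{\geq j+1}$.

Suppose that $m_j=0$, so that $a_j\neq0$. For $2\leq i\leq4-j$ we
have $a_j\cdot M_i=M_{i+j}$. The same induction, using $[v,M_i]$,
shows that $[v,L]$ contains $M_{\geq j+2}$. The components of degree
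$j+1$ of the elements of $[v,L]$ form the space
$[a_j,D_1\oplus M_1]=a_j\cdot M_1$. Thus $[v,L]=I(v)$ in both cases.

The subspace $I(v)$ lies between $M_{\geq j+2}$ and $M_{\geq j+1}$,
so it is an ideal. Since $v$ is central modulo $I(v)$, its class is
contained in $v+I(v)$. The size of the class is the index of the
centralizer of $v$, which is $|[v,L]|=|I(v)|$. Hence the inclusion
is an equality.
\end{proof}

\begin{theorem}\label{table}
For every prime $p\geq5$, the groups $\exp L^0$ and $\exp L^1$ of
order $p^{31}$ have the same character table and power maps. The
same set of classes forms an abelian normal subgroup of the first
group and a normal subgroup of derived length $3$ of the second.
\end{theorem}

\begin{proof}
The first statement follows from Lemmas \ref{same} and
\ref{classes}. The subset $M$ is a normal subgroup of both groups.
It is abelian in $\exp L^0$, and it has derived length $3$ in
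$\exp L^1$ by Lemma \ref{lie}.
\end{proof}

\begin{remark}\label{open}
In both groups the derived subgroup is $M_{\geq2}$. It is abelian in
$\exp L^0$ and has class two in $\exp L^1$. So the groups themselves
have derived lengths $2$ and $3$, and Theorem \ref{table} does not
decide whether two groups with the same character table can have
derived lengths that differ by more than one. By Theorem
\ref{center}, two such groups would have inequivalent Drinfeld
centers.
\end{remark}

\end{document}
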